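\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\tk}{\tilde\kappa}

\title{A Short Proof of Large-Data Stability for the Compressible Navier--Stokes System in Unbounded Domains with Degenerate Heat Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Li and Xu on the one-dimensional flow of a polytropic gas with constant viscosity and heat conductivity proportional to $\te^\beta$. On the line and on the half-line, for $H^1$ data of any size, the specific volume and the temperature stay between positive constants and the solution tends to equilibrium. The upper bound for the temperature is obtained directly from the entropy inequality and the three basic first-derivative estimates. No intermediate estimate on the high-temperature region is needed, and one argument covers every $\beta\ge0$.
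\end{abstract}

\section{Introduction}

In the mass coordinate $x\in\Om\subset\mathbb R$, the specific volume $v$, velocity $u$ and temperature $\te$ of a viscous, heat-conducting polytropic gas obey
\begin{gather}
v_t=u_x,\qquad u_t+P_x=\Big(\mu\frac{u_x}{v}\Big)_x,\label{ns1}\\
\Big(c_v\te+\frac{u^2}{2}\Big)_t+(Pu)_x=\Big(\kappa\frac{\te_x}{v}+\mu\frac{uu_x}{v}\Big)_x .\label{ns2}
\end{gather}
The pressure, viscosity and heat conductivity are taken to be
\begin{equation}\label{law}
P=R\te/v,\qquad \mu=\tilde\mu,\qquad \kappa=\tk\te^\beta ,
\end{equation}
with constants $R,c_v,\tilde\mu,\tk>0$ and $\beta\ge0$. We prescribe
\begin{equation}\label{ic}
(v,u,\te)|_{t=0}=(v_0,u_0,\te_0),\qquad (v,u,\te)\to(1,0,1)\ \text{ as }|x|\to\infty,
\end{equation}
in one of three settings:
\begin{align}
&\Om=\mathbb R;\label{bc1}\\
&\Om=(0,\infty),\qquad u(0,t)=0,\quad \te_x(0,t)=0;\label{bc2}\\
&\Om=(0,\infty),\qquad u(0,t)=0,\quad \te(0,t)=1.\label{bc3}
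\end{align}

Large solutions on a bounded interval were constructed by Kazhikhov and Shelukhin \cite{KS} for $\beta=0$ and by Pan and Zhang \cite{PZ} for $\beta>0$. In unbounded domains the corresponding result is due to Kazhikhov \cite{Ka} for $\beta=0$ (see also \cite[Lemma 1.1]{LL}) and to Li, Shu and Xu \cite{LSX} for $\beta>0$.

\begin{lemma}[Global existence \cite{Ka,LSX}]\label{exist}
Let $\beta\ge 0$ and
\begin{equation}\label{data}
v_0-1,\ u_0,\ \te_0-1\in H^1(\Om),\qquad \inf_\Om v_0>0,\qquad \inf_\Om\te_0>0,
\end{equation}
and let the data be compatible with the boundary conditions. In each of the settings \eqref{bc1}--\eqref{bc3}, problem \eqref{ns1}--\eqref{ic} has a unique global strong solution with $v,\te>0$ on $\overline\Om\times[0,\infty)$ such that, for all $T>0$,
\begin{equation}\label{class}
\begin{gathered}
v-1,\ u,\ \te-1\in L^\infty(0,T;H^1),\qquad v_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\
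u_t,\ \te_t,\ v_{xt},\ u_{xx},\ \te_{xx}\in L^2(\Om\times(0,T)).
\end{gathered}
\end{equation}
\end{lemma}

For $\beta=0$, Jiang \cite{J1,J2} bounded $v$ from both sides uniformly in time. Li and Liang \cite{LL} then did the same for $\te$ and proved convergence to equilibrium. The case $\beta>0$ was settled by Huang and Shi \cite{HS} on an interval and by Li and Xu \cite{LX} in unbounded domains. Recently Wang and Zhang \cite{WZ} allowed a weak dependence of $\mu$ on $\te$, and Li and Liu \cite{LLiu} treated planar magnetohydrodynamics. Our purpose is to give a simpler proof of the following statement, which is the main theorem of \cite{LX} for $\beta>0$ and of \cite{LL} for $\beta=0$.

\begin{theorem}\label{main}
Let $(v,u,\te)$ be the solution in Lemma \ref{exist}. There is a constant $C_0>0$, determined by $\tilde\mu,\tk,\beta,R,c_v$, $\|(v_0-1,u_0,\te_0-1)\|_{H^1}$, $\inf v_0$ and $\inf\te_0$, such that
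\begin{equation}\label{t1}
C_0^{-1}\le v\le C_0,\qquad C_0^{-1}\le\te\le C_0\qquad\text{on }\overline\Om\times[0,\infty),
\end{equation}
\begin{equation}\label{t2}
\sup_{t\ge0}\|(v-1,u,\te-1)\|_{H^1}+\int_0^\infty\big(\|v_x\|_{L^2}^2+\|(u_x,\te_x)\|_{H^1}^2\big)\,dt\le C_0 .
\end{equation}
In addition, for every $p\in(2,\infty]$,
\begin{equation}\label{t3}
\lim_{t\to\infty}\big(\|(v-1,u,\te-1)(t)\|_{L^p}+\|(v_x,u_x,\te_x)(t)\|_{L^2}\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
Lemma \ref{exist} serves only to supply the solution and its regularity. Every estimate we use is proved below, including those on bounded time intervals.
\end{remark}

Let us compare the argument with the earlier ones. In \cite{LL,LX,WZ,LLiu} the main task is to improve on the entropy inequality before estimating derivatives. Li and Liang do this with the multipliers $(\te-2)_+$, $u(\te-2)_+$ and $u^3$. Li and Xu adapt that computation for $\beta<1$, use negative powers of $\te$ for $\beta\ge1$, distinguish $\beta<2$ from $\beta\ge2$ at the next stage, and then estimate $(\te-2)_+$ in $L^p$. Wang and Zhang separate $\beta\le1$ from $\beta>1$ and use the Li--Liang multipliers in the first range. Li and Liu build a further multiplier for $\beta>0$ and then adapt the temperature estimates of \cite{LX}.

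We omit this stage altogether. Let $M$ be the supremum of $\te$ up to time $T$, let $V\in L^1(0,\infty)$ be the entropy dissipation, and put $B=1+\int_0^TMV\,dt\le CM$. We estimate the quotients $u_x/v$ and $\te^\beta\te_x/v$ by a single inequality (Lemma \ref{flux}) that does not involve $v_x$, and in which the cubic term costs only a factor $\|u\|_{L^\infty}^2$. This gives, in turn,
\[
\|v_x\|_{L^2}^2\le CB,\qquad \|u_x\|_{L^2}^2\le CMB,\qquad \|\te^\beta\te_x\|_{L^2}^2\le CM^{\beta+2}B .
\]
The last norm controls $M^{2\beta+3}$. Hence $M^{\beta+1}\le CB$, and Gronwall's inequality bounds $M$.

What is new, as far as we know, is that these three estimates close on the entropy inequality without further integral bounds. The other ingredients are known. Lemma \ref{entropy} and the linear equation behind Lemma \ref{vol} go back to \cite{KS,Ka}, and we use them much as in \cite{J1,HS,LX}. Normalizing by the integral over a cell, which shortens Lemma \ref{vol}, is a device used in \cite{LLiu}. Restarting the lower bound for $\te$ at a recent favorable time, as in Lemma \ref{low}, is done in \cite{WZ,LLiu}. The estimate for $v_x$ is that of Kanel' \cite{Kn}. Counting powers of $\sup\te$ is a classical technique (see \cite{Kw,PZ,LL}), and the closing inequality for $\te^{\beta+3/2}$ also appears in \cite{WZ}.

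\section{Proof of Theorem \ref{main}}

We write $\|\cdot\|$ for the norm of $L^2(\Om)$. The letter $C$ stands for positive constants depending only on the quantities listed in Theorem \ref{main}.

The substitution $x=\tilde\mu R^{-1/2}x'$, $t=\tilde\mu R^{-1}t'$, $u=R^{1/2}u'$ reduces the problem to $\tilde\mu=R=1$, with $c_v/R$ and $\tk/(\tilde\mu R)$ in place of $c_v$ and $\tk$. We assume this normalization and set
\[
w=\frac{u_x}{v}=(\ln v)_t,\qquad q=\frac{\te^\beta\te_x}{v},\qquad P=\frac\te v .
\]
The system becomes $v_t=u_x$ together with
\begin{align}
u_t&=w_x-P_x,\label{mom}\\
c_v\te_t&=\tk q_x+vw^2-\te w.\label{temp}
\end{align}
By \eqref{class}, the functions $v-1,u,\te-1$ belong to $C([0,T];H^1)$. So $v$ and $\te$ are continuous and tend to $1$ as $|x|\to\infty$, uniformly for $t\le T$. In particular they have positive upper and lower bounds on $\overline\Om\times[0,T]$, and $w,q\in L^2(0,T;H^1)$. These facts justify the computations below but do not enter the constants.

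We start with the entropy inequality and what it says on unit intervals. Put
\[
\Phi(z)=z-\ln z-1,\qquad V(t)=\int_\Om\Big(\frac{u_x^2}{v\te}+\frac{\te^{\beta-2}\te_x^2}{v}\Big)dx,\qquad m(t)=\inf_{x\in\Om}\te(x,t).
\]

\begin{lemma}\label{entropy}
We have
\begin{equation}\label{ent}
\sup_{t\ge0}\int_\Om\big(u^2+\Phi(v)+\Phi(\te)\big)dx+\int_0^\infty V\,dt\le C .
\end{equation}
There are positive constants $\alpha_1,\alpha_2,L$, with the same dependence as $C$, such that for every interval $I=[N,N+1]\subset\overline\Om$,
\begin{gather}
\alpha_1\le\int_Iv\,dx\le\alpha_2,\qquad \alpha_1\le\int_I\te\,dx\le\alpha_2\qquad(t\ge0),\label{mean}\\
\max_I\te\le C+CV(t)\max_Iv\qquad(t\ge0),\label{hot}\\
\int_{t-L}^t m(s)\,ds\ge1\qquad(t\ge L).\label{warm}
\end{gather}
\end{lemma}

\begin{proof}
The equations give
\[
\Big(\frac{u^2}2+\Phi(v)+c_v\Phi(\te)\Big)_t+\frac{u_x^2}{v\te}+\tk\frac{\te^{\beta-2}\te_x^2}{v}
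=\Big(u(w-P+1)+\tk(1-\te^{-1})q\Big)_x .
\]
The right-hand side has integral zero in all three settings, and $\Phi(z)\le(z-1)^2/z$ bounds the initial value. This proves \eqref{ent}, and \eqref{mean} follows by Jensen's inequality. In particular, at each time,
\begin{equation}\label{point}
\alpha_1\le\te(y,t)\le\alpha_2\quad\text{for some }y\in I .
\end{equation}
Integrating $(\te^{(\beta+1)/2})_x$ from $y$, we get
\[
\max_I\te^{(\beta+1)/2}\le C+C\int_I\te^{(\beta-1)/2}|\te_x|\,dx\le C+C\Big(V\int_Iv\te\,dx\Big)^{1/2}.
\]
This gives \eqref{hot}, because $\te\le1+\te^{\beta+1}$.

If $\te<\alpha_1/2$ somewhere in $I$, then $\te$ takes every value in $[\alpha_1/2,\alpha_1]$ on $I$, so
\[
\int_{\alpha_1/2}^{\alpha_1}z^{\beta/2-1}dz\le\int_I\te^{\beta/2-1}|\te_x|\,dx\le(\alpha_2V)^{1/2}.
\]
Thus at each time either $m\ge\alpha_1/2$ or $V\ge C^{-1}$, and in both cases $m\ge\alpha_1/2-CV$. By \eqref{ent}, $\int_{t-L}^tm\,ds\ge\alpha_1L/2-C$, which is at least $1$ for a suitable $L$.
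\end{proof}

Both bounds for the specific volume come from one ordinary differential equation.

\begin{lemma}\label{vol}
$C^{-1}\le v\le C$ on $\overline\Om\times[0,\infty)$.
\end{lemma}

\begin{proof}
On $I=[N,N+1]$ define
\[
\psi(x,t)=\int_N^xu(y,t)\,dy,\qquad z=ve^{-\psi},\qquad \bar z(t)=\int_Iz\,dx,\qquad r=z/\bar z .
\]
With $\sigma=w-P$, equation \eqref{mom} gives $\psi_t=\sigma(x,t)-\sigma(N,t)$. Hence
\[
z_t=\sigma(N,t)z+\te e^{-\psi},\qquad \bar z\,'=\sigma(N,t)\bar z+\int_I\te e^{-\psi}dx .
\]
The unknown coefficient $\sigma(N,t)$ cancels in the quotient:
\[
r_t+\lambda(t)r=\frac{e^{-\psi}}{\bar z}\,\te,\qquad \lambda(t)=\frac1{\bar z}\int_I\te e^{-\psi}dx .
\]
Since $|\psi|\le\|u\|\le C$, \eqref{mean} shows that $\bar z$, $\lambda$, $e^{-\psi}/\bar z$ and $r/v$ all lie in $[C^{-1},C]$. Solving for $r$ we obtain, for $x\in I$,
\[
C^{-1}\Big(e^{-Ct}+\int_0^te^{-C(t-s)}m(s)\,ds\Big)\le v(x,t)\le C+C\int_0^te^{-(t-s)/C}\te(x,s)\,ds .
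\]
The left-hand side is at least $C^{-1}e^{-CL}$: use its first term if $t\le L$, and \eqref{warm} if $t\ge L$. By \eqref{hot}, the right-hand side is at most $C+C\int_0^tV\max_Iv\,ds$, so Gronwall's inequality and \eqref{ent} give $\max_Iv\le C$. No constant depends on $N$.
\end{proof}

The lower bound for the temperature needs only a comparison over a time span of length $L$.

\begin{lemma}\label{low}
$\te\ge C^{-1}$ on $\overline\Om\times[0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{vol}, $vw^2-\te w\ge-\te^2/(4v)\ge-c_vK\te^2$ for a constant $0<K\le C$. Let $\delta=\min\{1/2,\,1/L,\,\inf\te_0\}$ and fix $t_1>0$. There is $s\in[0,t_1]$ with $t_1-s\le L$ and $m(s)\ge\delta$: take $s=0$ if $t_1\le L$, and use \eqref{warm} otherwise. For $s\le t\le t_1$ put
\[
\ell(t)=\frac1{\delta^{-1}+K(t-s)},\qquad \phi=(\ell-\te)_+ .
\]
Then $\ell'=-K\ell^2$ and $\ell\le1/2$. So $\phi$ has bounded support, and it vanishes at $x=0$ in case \eqref{bc3}. From \eqref{temp},
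\[
\frac{c_v}2\frac d{dt}\|\phi\|^2\le-\tk\int_{\{\te<\ell\}}q\te_x\,dx+c_vK\int_\Om(\te^2-\ell^2)\phi\,dx\le0 .
\]
Since $\phi=0$ at time $s$, we conclude that $\te(\cdot,t_1)\ge\ell(t_1)\ge(\delta^{-1}+KL)^{-1}$.
\end{proof}

The next inequality will be applied to both \eqref{mom} and \eqref{temp}.

\begin{lemma}\label{flux}
Let $h\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$. If $\Om=(0,\infty)$, assume that $h(0,\cdot)=0$ or $h_x(0,\cdot)=0$. Put $g=h_x/v$ and suppose that
\[
h_t=a(g_x+f),
\]
where $f\in L^2(\Om\times(0,T))$ and $a$ is a bounded function with $a\ge C^{-1}$. Then
\[
\sup_{0\le t\le T}\|g\|^2+\int_0^T\|g_x\|^2dt\le C\|g(\cdot,0)\|^2+C\int_0^T\!\!\int_\Om\big(u^2g^2+af^2\big)\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Since $v_t=u_x$,
\begin{equation}\label{chain}
\frac12\frac d{dt}\int_\Om\frac{h_x^2}{v}\,dx=-\int_\Om h_tg_x\,dx-\frac12\int_\Om u_xg^2\,dx .
\end{equation}
For $h$ smooth in $t$ this is an integration by parts. The general case follows by mollifying $h$ in $t$, which preserves the boundary condition; the terms converge because $v_x,u_x\in L^\infty(0,T;L^2)$. As $u$ vanishes on $\partial\Om$, the last term of \eqref{chain} equals $\int_\Om ugg_x\,dx$. Therefore
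\[
\frac12\frac d{dt}\int_\Om vg^2dx+\int_\Om ag_x^2\,dx=\int_\Om(ug-af)g_x\,dx
\le\frac12\int_\Om ag_x^2\,dx+\int_\Om\Big(\frac{u^2g^2}a+af^2\Big)dx .
\]
Integrate in time and use Lemma \ref{vol}.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{key}
$\te\le C$ on $\overline\Om\times[0,\infty)$, and
\begin{equation}\label{all}
\sup_{t\ge0}\|(v_x,w,q)\|^2+\int_0^\infty\big(\|v_x\|^2+\|(w,q)\|_{H^1}^2\big)\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
M(T)=\sup_{\Om\times[0,T]}\te\in[1,\infty),\qquad B(T)=1+\int_0^TM(t)V(t)\,dt .
\]
Fix $T>0$. We abbreviate $M=M(T)$ and $B=B(T)$, write $\iint$ for integration over $\Om\times(0,T)$, and take suprema over $0\le t\le T$. By Lemmas \ref{vol} and \ref{low},
\[
w^2+\frac{\te_x^2}\te\le C\te\Big(\frac{u_x^2}{v\te}+\frac{\te^{\beta-2}\te_x^2}v\Big),\qquad q^2\le C\te^{\beta+2}\,\frac{\te^{\beta-2}\te_x^2}v .
\]
Together with \eqref{ent} and the monotonicity of $M(\cdot)$, this yields
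\begin{equation}\label{start}
1\le B\le CM,\qquad \iint\Big(w^2+\frac{\te_x^2}\te\Big)\le CB,\qquad \iint q^2\le CM^{\beta+1}B .
\end{equation}

\emph{Step 1: the specific volume.} Let $\xi=v_x/v$. Then $\xi_t=w_x$, so \eqref{mom} reads
\[
(\xi-u)_t=P_x=\frac{\te_x-\te\xi}{v}.
\]
Multiply by $\xi$ and use $-\int_\Om u\xi_t\,dx=\int_\Om vw^2dx$ to get
\[
\frac d{dt}\int_\Om\Big(\frac{\xi^2}2-u\xi\Big)dx+\int_\Om\frac{\te\xi^2}v\,dx=\int_\Om\Big(\frac{\te_x\xi}v+vw^2\Big)dx .
\]
We have $\te_x\xi\le\frac12\te\xi^2+\frac12\te_x^2/\te$ and $|u\xi|\le\frac14\xi^2+u^2$. So \eqref{ent} and \eqref{start} give
\begin{equation}\label{s1}
\sup\|v_x\|^2+\iint\te v_x^2\le CB ,
\end{equation}
and consequently
\begin{equation}\label{px}
\iint P_x^2\le CM\iint\Big(\frac{\te_x^2}\te+\te v_x^2\Big)\le CMB .
\end{equation}

\emph{Step 2: the velocity.} Let $A=\sup\|w\|^2+\iint w_x^2$, which is finite. By \eqref{ent},
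\[
\|u\|_{L^\infty}^2\le2\|u\|\|u_x\|\le CA^{1/2}.
\]
Apply Lemma \ref{flux} with $h=u$, $g=w$, $a=1$ and $f=-P_x$. By \eqref{start} and \eqref{px},
\[
A\le C+C\iint\big(u^2w^2+P_x^2\big)\le CA^{1/2}B+CMB .
\]
Since $B\le CM$, Young's inequality gives
\begin{equation}\label{s2}
A\le CMB\le CM^2,\qquad \sup\|u\|_{L^\infty}^2\le CM .
\end{equation}
Next,
\[
\int_\Om vw^4dx=\int_\Om u_xw^3dx=-3\int_\Om uw^2w_x\,dx\le3\|u\|_{L^\infty}\|w^2\|\|w_x\| .
\]
Hence $\|w^2\|^2\le C\|u\|_{L^\infty}^2\|w_x\|^2$, and \eqref{s2} implies
\begin{equation}\label{w4}
\iint w^4\le CM^2B .
\end{equation}

\emph{Step 3: the temperature.} Apply Lemma \ref{flux} to \eqref{temp} with
\[
h=\frac{\te^{\beta+1}-1}{\beta+1},\qquad g=q,\qquad a=\frac{\tk}{c_v}\te^\beta,\qquad f=\frac{vw^2-\te w}{\tk}.
\]
Here $h$ has the required regularity by \eqref{class}, it satisfies $h_x(0,\cdot)=0$ in case \eqref{bc2} and $h(0,\cdot)=0$ in case \eqref{bc3}, and $a\ge C^{-1}$ by Lemma \ref{low}. We obtain
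\begin{equation}\label{s3}
\sup\|q\|^2+\iint q_x^2\le C+C\iint\big(u^2q^2+\te^\beta w^4+\te^{\beta+2}w^2\big)\le CM^{\beta+2}B ,
\end{equation}
since each of the three integrals is at most $CM^{\beta+2}B$ by \eqref{start}, \eqref{s2} and \eqref{w4}.

\emph{Step 4: closing the estimates.} We have $(\te^{\beta+3/2})_x=(\beta+\frac32)\te^{1/2}vq$. On any unit interval $I$, \eqref{point} and \eqref{mean} therefore give
\[
\max_I\te^{\beta+3/2}\le C+C\int_I\te^{1/2}|q|\,dx\le C+C\|q\| .
\]
Squaring and using \eqref{s3}, we find $M^{2\beta+3}\le CM^{\beta+2}B$. Thus, for every $T>0$,
\[
M(T)\le M(T)^{\beta+1}\le C+C\int_0^TM(t)V(t)\,dt .
\]
Gronwall's inequality and \eqref{ent} show that $M\le C$, and so $B\le C$. Now \eqref{all} follows from \eqref{start}, \eqref{s1}, \eqref{s2}, \eqref{s3} and Lemma \ref{low} on letting $T\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
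Lemmas \ref{vol}, \ref{low} and \ref{key} give \eqref{t1}. On the range of $v$ and $\te$ we then have $\Phi(z)\ge C^{-1}(z-1)^2$, so \eqref{ent} and \eqref{all} bound $\|(v-1,u,\te-1)\|_{H^1}$. Since $u_x=vw$ and $\te_x=v\te^{-\beta}q$, the product rule and the embedding $H^1\subset L^\infty$ give
\[
\|(u_x,\te_x)\|_{H^1}\le C\|(w,q)\|_{H^1}.
\]
With \eqref{all}, this proves \eqref{t2}.

By \eqref{mom}, \eqref{temp}, \eqref{px}, \eqref{w4} and \eqref{all}, both $u_t$ and $\te_t$ lie in $L^2(\Om\times(0,\infty))$. The function $E(t)=\|(v_x,u_x,\te_x)\|^2$ is integrable on $(0,\infty)$ by \eqref{t2}, and so is its derivative
\[
E'(t)=2\int_\Om\big(v_xu_{xx}-u_tu_{xx}-\te_t\te_{xx}\big)\,dx ,
\]
where the last two terms are justified as in \eqref{chain}. Hence $E(t)\to0$. Finally, the inequality $\|F\|_{L^p}\le C\|F\|^{\frac12+\frac1p}\|F_x\|^{\frac12-\frac1p}$, applied to $F=v-1,\,u,\,\te-1$, gives \eqref{t3}.
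\end{proof}

\end{document}
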